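\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}
\DeclareMathOperator{\IBr}{IBr}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PGU}{PGU}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\diag}{diag}
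\newcommand{\F}{\mathbb F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fA}{\mathfrak A}
\newcommand{\bG}{\mathbf G}
\newcommand{\bL}{\mathbf L}
\newcommand{\bP}{\mathbf P}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bc}{\mathbf c}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{The inductive blockwise Navarro Alperin weight condition for finite special linear and unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the simple groups $\PSL_n(q)$ and $\PSU_n(q)$ satisfy the inductive blockwise Navarro Alperin weight condition at every prime. In particular, the irreducible Brauer characters and the weights of $\SL_n(\epsilon q)$ correspond in a way that respects blocks, group automorphisms, Galois automorphisms and Clifford theory. On the way we show, for arbitrary finite groups, that the condition is preserved by an invariant Morita bimodule whose endomorphism algebra is an $\ell$-permutation module.
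\end{abstract}

\section{Introduction}

Throughout, $p$ and $\ell$ are primes, $q$ is a power of $p$ and $\epsilon=\pm1$. We write $\SL_n(\epsilon q)$ for $\SL_n(q)$ or $\SU_n(q)$ according to the sign. We compare the $\ell$-modular irreducible representations of these groups with their $\ell$-weights, taking into account the automorphisms of both the group and the coefficient field.

A \emph{weight} of a finite group $G$ consists of an $\ell$-subgroup $Q$ and an irreducible character of $N_G(Q)/Q$ of $\ell$-defect zero. Let $\cW(G)$ be the set of conjugacy classes of weights, and $\IBr(G)$ the set of irreducible $\ell$-Brauer characters. Both sets are partitioned by the blocks of $G$, and the group $\cH$ generated by the Frobenius automorphism of $\overline\F_\ell$ acts on both. Alperin \cite{Al87} conjectured that every block has equally many elements of each kind, and Navarro \cite{Na04} proposed to include the action of $\cH$. The following formulation is that of Feng, Fu and Zhou \cite{FFZ25}.

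\begin{conj}[Alperin, Navarro]\label{conj}
For every finite group $G$ there is a block-preserving bijection $\IBr(G)\to\cW(G)$ which commutes with $\Aut(G)\times\cH$.
\end{conj}

Navarro--Tiep \cite{NT11} and Sp\"ath \cite{Sp13} reduced Alperin's conjecture to a statement on simple groups, whose blockwise form is the inductive blockwise Alperin weight (iBAW) condition. For $X=\SL_n(\epsilon q)$ and $\ell\nmid|Z(X)|$, Feng \cite[Thm.~1.2 and 1.3]{Fe19} proved Alperin's conjecture for all blocks of $X$, and the (iBAW) condition for the unipotent blocks. After further work of Feng, C.~Li and Zhang \cite{FLZ21}, the (iBAW) condition was established for all simple groups of type $A$ by Feng, Z.~Li and Zhang \cite{FLZ23}. A proof of the numerical conjecture for all finite groups is given in the recent preprint \cite{Op26}. These statements do not involve $\cH$.

Conjecture \ref{conj} was reduced in \cite{FFZ23,FFZ25} to the \emph{inductive blockwise Navarro Alperin weight (iBNAW) condition}, which is stronger than (iBAW); see Definition \ref{def:ind}. It holds for groups of Lie type in the defining characteristic \cite[Thm.~1.6]{FFZ25} and for $G_2(q)$ with $q\ge5$ \cite{G2}. For the Suzuki and Ree groups see \cite{Zh26}. We settle type $A$.

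\begin{thm}\label{thm:SL}
Let $X=\SL_n(\epsilon q)$ be quasi-simple and let $\ell$ be any prime. Then $X$ has an (iBNAW) bijection. In particular, Conjecture \ref{conj} holds for $X$.
\end{thm}

The exceptional covering groups need separate arguments. With them we obtain the main result.

\begin{thm}\label{thm:main}
Every non-abelian simple group $\PSL_n(q)$ or $\PSU_n(q)$ satisfies the inductive blockwise Navarro Alperin weight condition at every prime.
\end{thm}

The plan of reducing to unipotent blocks through the equivalences of \cite{BR03,BDR17} comes from \cite{Ru22,FLZ22,FLZ23}. In those papers the Morita bimodule is extended to suitable groups of automorphisms. We only need it to be invariant up to isomorphism, since the obstruction to extending it has the same effect on simple modules and on weights (Theorem \ref{thm:morita}). This is what allows us to include Galois automorphisms. The local equivalences in that theorem go back to Puig \cite{Pu99}. For unipotent blocks we compare global and local cohomology classes through Tate cohomology, a device similar to the linkage of Treumann and Venkatesh \cite{TV16}. The theorem of \cite{FLZ23} is used only for principal blocks and for five exceptional covering groups.

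Section \ref{sec:prelim} restates the inductive condition in terms of semilinear maps. Sections \ref{sec:morita} and \ref{sec:clifford} concern arbitrary finite groups and treat Morita equivalences and normal subgroups. The unipotent blocks of $\GL_n(\epsilon q)$ are the subject of Section \ref{sec:unip}. Theorems \ref{thm:SL} and \ref{thm:main} are proved in Sections \ref{sec:SL} and \ref{sec:exc}.

\section{Notation and preliminaries}\label{sec:prelim}

\begin{notation}
Let $k=\overline\F_\ell$, let $\sigma$ be the automorphism $x\mapsto x^\ell$ of $k$, and let $\cH=\gen\sigma$. Modules are finitely generated left modules, and blocks are primitive central idempotents. Stabilizers are denoted by subscripts. For an $\ell$-group $Q$ and a $kQ$-module $M$ we write $\Br_Q\colon M^Q\to M(Q)$ for the Brauer construction. Conjugation by $g$ is denoted by $\iota_g$.
\end{notation}

\subsection{Symmetries and local modules}

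Let $G$ be a finite group. A \emph{symmetry} of $kG$ is a ring automorphism $a$ which induces an element of $\cH$ on $k$ and satisfies $a(g)=\lambda(g)\alpha(g)$ for some $\lambda\in\Hom(G,k^\times)$ and $\alpha\in\Aut(G)$. It acts on subgroups through $\alpha$, and it agrees with $\alpha$ on $\ell$-elements. The letter $\Gamma$ always denotes a group acting on $kG$ by symmetries, with only finitely many elements acting trivially on $k$.

A \emph{local module} of $G$ is a $kG$-module $W=\bigoplus_QW_Q$, graded by the $\ell$-subgroups of $G$, such that $gW_Q=W_{gQg^{-1}}$ and $Q$ acts trivially on $W_Q$. The category of local modules is the product, over the classes of $Q$, of the categories of $k[N_G(Q)/Q]$-modules. Its simple objects are the modules $[Q,U]=\Ind_{N_G(Q)}^GU$, with $U$ a simple $k[N_G(Q)/Q]$-module. We identify $\IBr(G)$ with the simple objects having $Q=1$, and $\cW(G)$ with those having $U$ projective.

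For $a\in\Gamma$, let $I_a(W)$ be the space of additive maps $f\colon W\to W$ with $f(xw)=a(x)f(w)$ for $x\in kG$ and $f(W_Q)\subseteq W_{a(Q)}$. If $W$ is simple, then $I_a(W)$ is a line for $a\in\Gamma_W$ and is zero otherwise. Put
\[ Z_a(kG)=\{c\in kG\mid cx=a(x)c\text{ for all }x\in kG\}. \]
This is zero unless $a$ is $k$-linear. We have $Z_aZ_{a'}\subseteq Z_{aa'}$, and $g\in Z_a$ if $a$ acts as $\iota_g$.

Let $c=\sum c_gg\in Z_a(kG)$. An $\ell$-subgroup $Q$ acts on $G$ by $g\mapsto a(u)gu^{-1}$ for $u\in Q$, and $c_g$ is constant on the orbits. The fixed points form the set $G_a(Q)$ of all $g$ such that $\iota_g$ and $a$ agree on $Q$. Define $\omega_W(c)\in I_a(W)$ by
\begin{equation}\label{eq:omega}
\omega_W(c)w=\sum_{g\in G_a(Q)}c_g\,gw\qquad(w\in W_Q).
\end{equation}
Non-trivial $Q$-orbits have length divisible by $\ell$. So the sum may be extended to any larger $Q$-stable set of elements conjugating $Q$ to $a(Q)$. Likewise $\sum c_g$ has the same value on all $Q$-stable sets containing $G_a(Q)$. We refer to these facts as \emph{orbit counting}. Counting orbits of pairs gives $\omega_W(cc')=\omega_W(c)\omega_W(c')$. For $a=1$, formula (\ref{eq:omega}) is the Brauer homomorphism. Thus a simple local module belongs to a unique block $b$, the one with $\omega_W(b)=1$, and for weights this agrees with block induction.

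\subsection{Matchings}\label{ss:match}

\begin{defn}
Let $V,W$ be simple local modules with $\Gamma_V=\Gamma_W$. A \emph{comparison} is a family of $k$-linear bijections $\theta\colon I_a(V)\to I_a(W)$, $a\in\Gamma_V$, with $\theta(ff')=\theta(f)\theta(f')$. It is a \emph{matching} if $\theta\circ\omega_V=\omega_W$ on every $Z_a(kG)$. We write $V\approx W$ if a matching exists. A $\Gamma$-stable central idempotent $b$ is \emph{$\Gamma$-good} if there is a $\Gamma$-equivariant bijection $\Omega\colon\IBr(b)\to\cW(b)$ with $V\approx\Omega(V)$ for all $V$. We call $G$ $\Gamma$-good if this holds for $b=1$.
\end{defn}

\begin{rmk}\label{rmk:formal}
Matched modules belong to the same block. Since matchings can be transported by $\Gamma$, an idempotent is $\Gamma$-good if and only if each of its blocks $b$ is $\Gamma_b$-good. Goodness depends only on the group of symmetries induced by $\Gamma$, because $1\in Z_a$ if $a$ acts trivially. It is unaffected by adjoining the inner automorphisms: extend $\theta$ by $\theta(gf)=g\theta(f)$, which is well defined because $\omega(g)=g$.
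\end{rmk}

For a block $b$, let $\Gamma[b]$ be the group of all $a\in\Gamma_b$ which induce an inner automorphism of $kGb$; this is Dade's ramification group. Let $W$ be simple and belong to $b$. For $c\in Z_a(kG)$ we have $\omega_W(c)\ne0$ if and only if $a\in\Gamma_b$ and $cb$ is a unit of $kGb$, since a power of $c$ is central and $Z(kGb)$ is local. In that case $Z_a(kG)b=cZ(kGb)$. Fix such an element $c(a)$ for every $a\in\Gamma[b]$.

A comparison $\theta$ between two modules of $b$ therefore has a \emph{discrepancy}. This is the homomorphism $\nu\colon\Gamma[b]\to k^\times$ given by $\theta(\omega_V(c(a)))=\nu(a)\omega_W(c(a))$, and $\theta$ is a matching exactly when $\nu=1$. We may multiply $\theta$ by any homomorphism $\Gamma_V\to\F_\ell^\times$. Hence
\begin{equation}\label{eq:twist}
V\approx W\quad\text{if $\nu$ extends to a homomorphism }\Gamma_V\to\F_\ell^\times .
\end{equation}

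Suppose that $W$ is $\Gamma$-stable. Choose non-zero $f_a\in I_a(W)$, with $f_a=\omega_W(c(a))$ for $a\in\Gamma[b]$. Let $[W]$ be the class of their factor set in the group of $2$-cocycles $\Gamma\times\Gamma\to k^\times$, modulo the coboundaries of functions equal to $1$ on $\Gamma[b]$. We write this group additively. For $\Gamma$-stable $V,W$ in $b$ we have $V\approx W$ if and only if $[V]=[W]$. Cohomology classes of this kind, without the normalization on $\Gamma[b]$, are used in \cite{FFZ25}, following work of Fu.

Now let $\delta\colon G\to T$ be a surjection onto a cyclic $\ell$-group, with $\Gamma$-stable kernel $Y$. For a simple local module $W$, let $W^\flat$ be the set of its minimal non-zero graded $kY$-submodules. By Clifford theory these are pairwise non-isomorphic, their direct sum is $W$, and $T$ permutes them transitively. The group $\Gamma_W$ also acts on $W^\flat$. For $T_0\le T$, a \emph{$T/T_0$-grading} of $W$ is a decomposition $W=\bigoplus_{t\in T/T_0}W^t$ into graded subspaces with $gW^t=W^{\delta(g)t}$. It exists if and only if $T_0$ contains the point stabilizer of $W^\flat$. If $T_0$ equals this stabilizer, the $W^t$ are the elements of $W^\flat$.

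We call $b$ \emph{strongly $\Gamma$-good} (for $\delta$) if $\Omega$ can be chosen so that, in addition, there are bijections $V^\flat\to\Omega(V)^\flat$ commuting with $T$ and $\Gamma_V$. Remark \ref{rmk:formal} applies to this notion as well.

\subsection{The inductive blockwise Navarro Alperin weight condition}

\begin{defn}[{\cite[Conj.~1.3, Def.~2.1 and 2.4]{FFZ25}}]\label{def:ind}
An \emph{(iBNAW) bijection} for $G$ is an $\Aut(G)\times\cH$-equivariant bijection $\Omega\colon\IBr(G)\to\cW(G)$ with the following property. Let $G\unlhd A$ with $A$ finite, and let $\Omega(V)=[Q,U]$. Then there are projective representations $\mathcal P$ of $A_V$ and $\mathcal P'$ of $N_A(Q)_V$, associated with $V$ and $U$, such that:
\begin{enumerate}
\item[(i)] their factor sets agree on $N_A(Q)_V$;
\item[(ii)] they give the same scalars on $C_A(G)$;
\item[(iii)] if $x\in A_V$ and $K$ is the class of $x$ in $\gen{G,x}$, then $\sum_{y\in K}\mathcal P(y)$ and $\sum_{y\in K\cap N_A(Q)}\mathcal P'(y)$ are the same scalar;
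\item[(iv)] for $a\in(N_A(Q)\times\cH)_V$, the functions $\mu_a,\mu_a'$ defined by $\mathcal P^a\sim\mu_a\mathcal P$ and $\mathcal P'^a\sim\mu'_a\mathcal P'$ agree on $N_A(Q)_V$.
\end{enumerate}
A non-abelian simple group satisfies the \emph{(iBNAW) condition} at $\ell$ if its universal $\ell'$-covering group has such a bijection.
\end{defn}

Conditions (i)--(iv) define a block isomorphism of $\cH$-triples. In \cite{FFZ25} one works over a sufficiently large finite subfield of $k$, which comes to the same thing. Omitting $\cH$ and (iv) gives the (iBAW) condition.

\begin{lem}\label{lem:translate}
If $G$ is $\Aut(G)\times\cH$-good, then it has an (iBNAW) bijection.
\end{lem}

\begin{proof}
Let $\theta$ be a matching of $V$ and $W=[Q,U]$ for $\Gamma=A\times\cH$. Choose any $\mathcal P$ associated with $V$. Then $\mathcal P(x)\in I_x(V)$, and we put $\mathcal P'(x)=\theta(\mathcal P(x))|_U$. Since $\theta$ is multiplicative and fixes scalars and elements of $G$, the projective representation $\mathcal P'$ is associated with $U$, and (i) and (ii) hold.

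In (iii), write the class sum as $cx_0$ with $x_0\in N_A(Q)$ and $c\in kG$. Then $c\in Z_{x_0^{-1}}(kG)$, and the first scalar is $\omega_V(c)\mathcal P(x_0)$. Applying $\theta$ gives $\omega_W(c)\mathcal P'(x_0)$, which is the second scalar by orbit counting. For (iv), take $0\ne f\in I_a(V)$. The function $\mu_a$ is determined by the scalars relating $f\mathcal P(x)f^{-1}$ to $\mathcal P(a(x))$. Applying $\theta$ gives the same relations for $\mathcal P'$.
\end{proof}

\subsection{Conventions for $\GL_n(\epsilon q)$}\label{ss:GL}

In Sections \ref{sec:unip} and \ref{sec:SL} we assume $\ell\ne p$. Let $\bG=\GL_n(\overline\F_p)$, let $F_p$ raise matrix entries to the power $p$, and let $\gamma$ be the inverse transpose. Put $F=F_q$ if $\epsilon=1$ and $F=\gamma F_q$ if $\epsilon=-1$. Then $G=G_n=\bG^F=\GL_n(\epsilon q)$, and we let $X=\SL_n(\epsilon q)$. The finite group $D=\gen{F_p,\gamma}/\gen F$ acts on every $G_n$. If $X$ is quasi-simple, then $G\rtimes D$ induces all of its automorphisms \cite[Thm.~2.5.1]{GLS98}.

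Let $e$ be the order of $\epsilon q$ modulo $\ell$. Let $T$ be the Sylow $\ell$-subgroup of the cyclic group $\det(G)$ of order $q-\epsilon$. Let $\delta\colon G\to T$ be the $\ell$-part of the determinant, and $Y=\ker\delta$.

\section{Morita equivalences}\label{sec:morita}

We need a functorial form of Dade's slash construction. Results of this type are due to Dade and Puig; see also \cite{Tu08}. We include a proof because our maps are only semilinear.

Consider pairs $(Q,M)$, where $Q$ is an $\ell$-group and $M$ is a $kQ$-module such that $S=\End_k(M)$ is a permutation module with $S(Q)\ne0$. An isomorphism of pairs consists of a group isomorphism and a compatible semilinear bijection $f$.

\begin{lem}\label{lem:slash}
One can attach to each pair a vector space $M\gen Q$ with $\End_k(M\gen Q)=S(Q)$, and to each isomorphism $f$ a semilinear bijection $f\gen Q$, compatibly with composition and with the induced isomorphisms of the algebras $S(Q)$. For $f\in(S^Q)^\times$ one has $f\gen Q=\Br_Q(f)$.
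\end{lem}

\begin{proof}
Let $Q$ be elementary abelian. For $K<Q$ let $J_K$ be the augmentation ideal of $k[Q/K]$. By \cite{Da78}, the Dade group of $Q$ is the direct sum of the cyclic groups generated by the classes of the $J_K$. Hence there are unique integers $n_K$, taken minimal non-negative when the class has finite order, such that $M\otimes J$ has trivial class, where $J=\bigotimes_KJ_K^{\otimes n_K}$. Negative powers denote duals. Then $M\otimes J$ is a permutation module, and we put $M\gen Q=(M\otimes J)(Q)$. As $\End_k(J)(Q)=k$, its endomorphism algebra is $S(Q)$. An isomorphism of pairs respects the $n_K$, so it acts naturally on $J$. This gives all the assertions.

In general let $Z=\Omega_1(Z(Q))$. By functoriality $Q$ acts on $M\gen Z$. The subgroup $Z$ acts by scalars, hence trivially. Now $S(Z)$ is a permutation $k[Q/Z]$-module with $S(Z)(Q/Z)=S(Q)$, and we put $M\gen Q=M\gen Z\gen{Q/Z}$ by induction.
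\end{proof}

\begin{thm}\label{thm:morita}
Let $\Gamma$ act by symmetries on $kG$ and $kH$, in the same way on $k$, and let it fix blocks $b$ of $G$ and $b'$ of $H$. Let $M$ be a $(kGb,kHb')$-bimodule inducing a Morita equivalence, and assume:
\begin{enumerate}
\item[(a)] $\End_k(M)$ is an $\ell$-permutation $k[G\times H]$-module;
\item[(b)] for each $a\in\Gamma$ there is an additive bijection $f\colon M\to M$ with $f(xmy)=a(x)f(m)a(y)$.
\end{enumerate}
If $b'$ is $\Gamma$-good, then so is $b$.

Suppose further that $\delta\colon G\to T$ and $\delta'\colon H\to T$ are $\Gamma$-equivariant surjections onto a cyclic $\ell$-group, and that $M=\bigoplus_{t\in T}M^t$ with $gM^th=M^{\delta(g)t\delta'(h)}$. If $b'$ is strongly $\Gamma$-good, then so is $b$.
\end{thm}

\begin{proof}
\emph{Step 1: centralizers.} Let $S=\End_k(M)$, and let $\cR$ be the set of $\ell$-subgroups $R\le G\times H$ with $S(R)\ne0$. Since $M$ is projective on both sides, each $R\in\cR$ is the graph of an isomorphism between subgroups $P_R\le G$ and $Q_R\le H$. By Lemma \ref{lem:slash}, $G\times H$ acts on $\bigoplus_{R\in\cR}M\gen R$, and $R$ acts trivially on $M\gen R$.

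Let $P\le G$ be an $\ell$-subgroup. We claim that the maps $\Br_R$ induce an isomorphism
\begin{equation}\label{eq:brauer}
kC_G(P)\Br_P(b)=(S^{H})(P)\longrightarrow\prod_RS(R)^{C_H(Q_R)}=\prod_R\End_{C_H(Q_R)}(M\gen R),
\end{equation}
where $R$ runs over the $H$-classes in $\cR$ with $P_R=P$. Indeed, $S$ is a direct summand of a permutation $k[P\times H]$-module with a basis on which $H$ acts freely. So it suffices to check bijectivity for such a module, with $R$ running over the $H$-classes of graphs of all homomorphisms $P\to H$. The left side then has a basis indexed by the $P$-stable $H$-orbits. The point stabilizers of such an orbit form one $H$-class of graphs $R$, and the $R$-fixed points in it form one $C_H(Q_R)$-orbit. This proves the claim.

The same description shows that $S(R)$ is projective for $C_H(Q_R)$. So is $M\gen R$, which is a direct summand of $M\gen R\otimes S(R)$. All this also holds with $G$ and $H$ interchanged. A faithful projective module of a symmetric algebra is a generator. Hence $M\gen R$ induces a Morita equivalence between $kC_G(P_R)b_R$ and $kC_H(Q_R)b'_R$ for certain central idempotents $b_R,b'_R$. By (\ref{eq:brauer}), $\Br_P(b)$ is the orthogonal sum of the $b_R$ occurring there, and symmetrically for $b'$.

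\emph{Step 2: local modules.} Let $G_R$ and $H_R$ be the projections of $N=N_{G\times H}(R)$. The kernels of these projections are $C_H(Q_R)$ and $C_G(P_R)$. By Step 1, $G_R$ is the stabilizer of $b_R$ in $N_G(P_R)$, and the other conjugates of $b_R$ are orthogonal to it. So induction identifies the category of local modules of $b$ with the product, over the $G\times H$-classes in $\cR$, of the categories of $k[G_R/P_R]b_R$-modules. The same holds for $b'$.

With $N$ acting diagonally, $M\gen R\otimes_{C_H(Q_R)}-$ is an equivalence from $k[H_R/Q_R]b'_R$-modules to $k[G_R/P_R]b_R$-modules. Its inverse is $\Hom_{C_G(P_R)}(M\gen R,-)$. We obtain an equivalence $\Phi$ from the local modules of $b'$ to those of $b$. Without choices it is given by the $H$-coinvariants
\[ \Phi(W)_P=\Big(\bigoplus_{R\in\cR,\ P_R=P}M\gen R\otimes_kW_{Q_R}\Big)_H . \]
It induces bijections $\IBr(b')\to\IBr(b)$ and $\cW(b')\to\cW(b)$. If $f$ is as in (b) and $\varphi\colon W\to W'$ is an $a$-semilinear isomorphism, then the maps $f\gen R\otimes\varphi$ define an $a$-semilinear isomorphism $f\otimes\varphi\colon\Phi(W)\to\Phi(W')$. So both bijections are $\Gamma$-equivariant.

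\emph{Step 3: matchings.} Let $\theta$ be a matching of $V$ and $W$ in $b'$. Put $\theta'(f\otimes\varphi)=f\otimes\theta(\varphi)$ for $\varphi\in I_a(V)$. Any other choice of $f$ has the form $fz$ with $z\in Z(kHb')^\times$, and $fz\otimes\varphi=f\otimes\varphi\,\omega(z)$. As $\omega_V(z)=\omega_W(z)$, the map $\theta'$ does not depend on $f$. It is therefore a comparison of $\Phi(V)$ and $\Phi(W)$.

Let $a\in\Gamma[b]$ and let $x\in Z_a(kG)b$ be a unit. By Morita theory $f(m)=xmy^{-1}$ for a unit $y\in Z_a(kH)b'$. It remains to show that
\[ f\otimes\omega_W(y)=\omega_{\Phi(W)}(x) \]
for every simple local module $W$ of $b'$. Take $R$, with projections $P$ and $Q$, such that $M\gen R\otimes W_Q$ has non-zero image in $\Phi(W)$. Both $\omega_{\Phi(W)}(x)$ and $\omega_W(y)$ are invertible, so there are $g\in G_a(P)$ and $h\in H_a(Q)$. Then $x'=g^{-1}x$ centralizes $P$, and $y'=h^{-1}y$ centralizes $Q$. By Lemma \ref{lem:slash},
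\[ f\gen R(m)=(g,h)\cdot\big(\Br_P(x')\,m\,\Br_Q(y')^{-1}\big). \]
On $W_Q$ we have $\omega_W(y)=h\Br_Q(y')$. So $f\otimes\omega_W(y)$ sends $m\otimes w$ to $g\Br_P(x')(m\otimes w)$, as required.

\emph{Step 4: gradings.} Each $R\in\cR$ stabilizes every $M^t$, since otherwise $1\in S$ would be a trace from a proper subgroup of $R$. The projections onto the $M^t$ thus lie in $S^R$, and they define a grading of $M\gen R$. Consequently a $T/T_0$-grading of $W$ gives one of $\Phi(W)$. The converse follows from the formula for the inverse functor in Step 2. So $W^\flat$ and $\Phi(W)^\flat$ have the same point stabilizer, and
\[ W_0\longmapsto\sum_RM\gen R^1\otimes(W_0)_{Q_R} \]
is a $T$-equivariant bijection $W^\flat\to\Phi(W)^\flat$.

The indecomposable module $M$ is induced from the module $M^1$ of the normal subgroup $\{(g,h)\mid\delta(g)=\delta'(h)\}$. By the Krull--Schmidt theorem, $f(M^1)$ is isomorphic to some $M^{t(a)}$ as a module for this subgroup. After inducing such an isomorphism we may assume that $f(M^1)=M^{t(a)}$. Under the bijection above, $a$ then acts on $\Phi(W)^\flat$ as $t(a)a$ acts on $W^\flat$. The element $t(a)$ does not depend on $W$, and the last assertion follows.
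\end{proof}

\section{Clifford theory}\label{sec:clifford}

\subsection{Normal subgroups with cyclic $\ell$-quotient}

Let $\delta\colon G\to T$ and $Y$ be as in Section \ref{ss:match}. Clearly $\IBr(Y)=\bigsqcup_{V\in\IBr(G)}V^\flat$. We recall the analogue for weights, due to Brough and Sp\"ath \cite{BS22}. It rests on the Dade--Glauberman--Nagao (DGN) correspondence; see \cite[\S4]{NT11}.

Let $[Q,U]$ be a weight of $Y$. Then $U$ extends uniquely to $N_G(Q)_U/Q$. A defect group $R/Q$ of its block is a complement to $N_Y(Q)/Q$, and it is unique up to $N_Y(Q)$-conjugacy. The DGN correspondent $U'=U\gen{R/Q}$ is a simple projective module of $N_Y(R)/Q$, and every such module arises from a unique $R$-stable $U$. By the Frattini argument, the weights of $Y$ correspond in this way to the $Y$-classes of pairs $(R,U')$ where $U'$ is a simple projective $k[N_Y(R)R/R]$-module with stabilizer $N_Y(R)R$ in $N_G(R)$. These are exactly the pairs for which $U'$ induces to a simple projective module of $N_G(R)/R$. So we have a $\Gamma$-equivariant identification
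\begin{equation}\label{eq:DGN}
\cW(Y)=\bigsqcup_{W\in\cW(G)}W^\flat,\qquad\text{and}\quad W^\flat\cong T/\delta(R)\ \text{ if }W_R\ne0 .
\end{equation}

\begin{prop}\label{prop:ell}
Let $b$ be a block of $G$ which is also a block of $Y$. Let $V\in\IBr(b)$ and $W\in\cW(b)$ be matched for $\Gamma$, and let $V_0\in V^\flat$ and $W_0\in W^\flat$. Then the simple module $V_0$ and the weight $W_0$ of $Y$ are matched for $\Gamma_0=\Gamma_{V_0}\cap\Gamma_{W_0}$. In particular, if $b$ is strongly $\Gamma$-good for $G$, then it is $\Gamma$-good for $Y$.
\end{prop}

\begin{proof}
We may assume that $T\ne1$ and that $\Gamma$ contains the inner automorphisms. For $a\in\Gamma_0$, restriction identifies $I_a(V)$ with $I_a(V_0)$. Let $W_0=[Q,U]$, with $(R,U')$ as above, and suppose that $a$ stabilizes $Q$, $U$ and $R$. An $a$-semilinear bijection $\varphi$ of $U$ is also compatible with the action of $R$, because the extension of $U$ is unique. The map $\varphi\gen{R/Q}$ on $U'$ extends uniquely to an element of $I_a(W)$. This assignment is multiplicative and fixes the elements of $N_Y(R)$. Multiplying by elements of $Y$ extends it to multiplicative isomorphisms $I_a(W_0)\to I_a(W)$ for all $a\in\Gamma_0$.

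Let $c\in Z_a(kG)\cap kY$ with $cb$ a unit. We claim that $\omega_{W_0}(c)$ is sent to $\omega_W(c)$. As $\omega_W(c)\ne0$, we may multiply by an element of $Y$ and assume that $a$ centralizes $R$. Then $\omega_{W_0}(c)$ acts on $U$ as $\Br_Q(c)$. By orbit counting its image under $\Br_{R/Q}$ acts on $U'$ as $\Br_R(c)$, which proves the claim. The case $c=b$ shows that $W_0$ belongs to $b$.

We now have a comparison of $V_0$ and $W_0$. Let $\nu\colon\Gamma_0[b]\to k^\times$ be its discrepancy, where $b$ is viewed as a block of $Y$. Let $a\in\Gamma_0[b]$ have order $m$ prime to $\ell$ and act trivially on $T$. The group $Z(kYb)^\times$ is the product of $k^\times$ and a group of $\ell$-power exponent. So the elements $c\in Z_a(kY)b$ with $c^m=b$ form one orbit under the $m$-th roots of unity. The group $G/Y$ acts on them by $c\mapsto a(g)cg^{-1}$, which is conjugation of $a^{-1}c$ in $kG\rtimes\gen a$. This action commutes with scalars, so it is trivial. Hence $c\in Z_a(kG)$ and $\nu(a)=1$.

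Let $\rho\colon\Gamma_0\to\F_\ell^\times$ be the action on $\Omega_1(T)$. Since $\nu$ also kills $\ell$-elements, it is trivial on $\Gamma_0[b]\cap\ker\rho$. Thus $\nu$ is the restriction of a power of $\rho$, and (\ref{eq:twist}) applies.
\end{proof}

\subsection{Abelian $\ell'$-quotients and central $\ell$-subgroups}

\begin{prop}\label{prop:ellprime}
Let $X\unlhd Y$ with $Y/X$ an abelian $\ell'$-group, and let $\Lambda=\Hom(Y/X,k^\times)$ act on $kY$ by $y\mapsto\lambda(y)y$. Let $\Gamma$ act on $kY$, stabilize $X$ and contain the inner automorphisms of $Y$. If $Y$ is $\Lambda\rtimes\Gamma$-good, then $X$ is $\Gamma$-good.
\end{prop}

\begin{proof}
The groups $X$ and $Y$ have the same $\ell$-subgroups, and a simple local module $W$ of $Y$ is semisimple over $X$. By Clifford theory, restriction gives a bijection from the $\Lambda\rtimes\Gamma$-orbits on $\IBr(Y)$ to the $\Gamma$-orbits on $\IBr(X)$. The same holds for weights.

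For $a\in\Gamma$, the group $Y/X$ acts on $I_a(W|_X)$ by $f\mapsto a(y)^{-1}fy$. The decomposition into eigenspaces is $I_a(W|_X)=\bigoplus_{\lambda\in\Lambda}I_{\lambda a}(W)$. In the same way $Z_a(kX)\subseteq\bigoplus_\lambda Z_{\lambda a}(kY)$. So a matching of $V$ and $W$ gives an isomorphism of $\Gamma$-graded rings
\[ \theta\colon\bigoplus_aI_a(V|_X)\longrightarrow\bigoplus_aI_a(W|_X) \]
which is compatible with $\omega$. Let $i$ be a primitive idempotent of $I_1(V|_X)$. Then $iV$ and $\theta(i)W$ are simple over $X$. We have $I_a(iV)=iI_a(V|_X)i$, and similarly for $W$. So they have the same stabilizer, and $\theta$ matches them. Do this once in each orbit.
\end{proof}

\begin{prop}\label{prop:central}
Let $\Gamma\le\Aut(X)\times\cH$, and let $Z$ be a $\Gamma$-stable cyclic central $\ell$-subgroup of $X$. If $X$ is $\Gamma$-good, then so is $X/Z$.
\end{prop}

\begin{proof}
The two groups have the same simple modules, weights, blocks and spaces $I_a$. By orbit counting, $\omega(c)$ depends only on the image of $c$ in $k[X/Z]$. So a matching for $X$ is a comparison for $X/Z$. Let $\nu$ be its discrepancy and $\bar b$ the block of $X/Z$.

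Let $a\in\Gamma[\bar b]$ have order $m$ prime to $\ell$ and centralize $Z$. Choose $\bar c\in Z_a(k[X/Z])\bar b$ with $\bar c^m=\bar b$. Then $\frac1m\sum_{j=1}^m(\bar ca^{-1})^j$ is a central idempotent of $k[(X/Z)\rtimes\gen a]$. It lifts to a central idempotent of $k[X\rtimes\gen a]$, because $Z$ is a central $\ell$-subgroup of that group. Its component in $kXa^{-1}$ provides a lift of $\bar c$ to $Z_a(kX)$. Hence $\nu(a)=1$. We conclude as in Proposition \ref{prop:ell}, using the action on $\Omega_1(Z)$.
\end{proof}

\section{The unipotent blocks of $\GL_n(\epsilon q)$}\label{sec:unip}

We use the notation of Section \ref{ss:GL} and put $\Gamma=D\times\cH$. The following facts are known.
\begin{enumerate}
\item[(U1)] (\cite{FS82,Br86,Di85,Ge91}.) The unipotent characters $\chi_\lambda$, $\lambda\vdash n$, are rational-valued and $D$-stable. They form a basic set for the unipotent blocks, with unitriangular decomposition matrix. So the simple modules $V_\lambda$ of these blocks are $\Gamma$-stable, and $V_\lambda$ occurs once in $\chi_\lambda$. The unipotent blocks correspond to the $e$-cores $\kappa$ of the partitions of $n$.
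\item[(U2)] (\cite{AF90,An92,An93,An94}; see also \cite[\S\S5--6]{Fe19}.) The block with core $\kappa$ has as many weights as simple modules. Put $m=n-|\kappa|$. The weights have the form $[R,V_\kappa\otimes U]$, where $R\le G_m$ fixes no non-zero vector and has $D$-stable conjugacy class. Here $R=\prod_i(R_i\wr A_{\bc_i})^{t_i}$, where $A_\bc$ is an iterated wreath product of elementary abelian groups of orders $\ell^{c_1},\ell^{c_2},\dots$ The module $U$ is simple and projective for
\[ O=N_{G_m}(R)/RC_{G_m}(R)=\prod_i(O_i\times\GL_{\bc_i})\wr\fS_{t_i},\qquad\GL_\bc=\prod_j\GL_{c_j}(\ell). \]
The group $O_i=N(R_i)/R_iC(R_i)$ acts diagonally on the base group of $R_i\wr A_{\bc_i}$, and the other factors come from block permutation matrices.

If $\ell$ is odd or $4\mid q-\epsilon$, then $R_i=ZE_r\le G_{e\ell^r}$ for some $r\ge0$, and $O_i=\Sp_{2r}(\ell)\rtimes C_e$. This is a central product of a cyclic group $Z$ of order $|(\epsilon q)^e-1|_\ell$ and an extraspecial group $E_r=\ell^{1+2r}_+$. If $\ell=2$ and $4\mid q+\epsilon$, then $R_i$ is $\{\pm1\}\le G_1$, or $Q_8\le G_2$, or a central product $SE_r\le G_{2^{r+1}}$ with $S$ a semidihedral Sylow $2$-subgroup of $G_2$. Accordingly $O_i$ is $1$, $\fS_3$ or $\Sp_{2r}(2)$.
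\end{enumerate}

\subsection{Matchings in unipotent blocks}

\begin{prop}\label{prop:unip}
All simple modules and all weights of a unipotent block of $G$ are $\Gamma$-stable, and any two of them are matched.
\end{prop}

For $n'\le n$ with $e\mid n-n'$, let $\pi_{n,n'}\colon kG_n\to kG_{n'}$ be the linear map which sends $\diag(g',g'')$ to $g'$ and all other group elements to $0$. It maps $Z_a(kG_n)$ into $Z_a(kG_{n'})$. On $Z_a(kG_n)$ we have $\pi_{n',n''}\pi_{n,n'}=\pi_{n,n''}$, by orbit counting for an $\ell$-subgroup of $G_{n-n'}$ without fixed vectors.

Fix a core $\kappa$. Call a simple local module $W$ of $G_n$ \emph{standard} if it is $\Gamma$-stable and there are multiplicative $k$-linear bijections $I_a(V_\kappa)\to I_a(W)$ which send $\omega_{V_\kappa}(\pi_{n,|\kappa|}(c))$ to $\omega_W(c)$. Any two standard modules are matched, and a module matched with a standard one is standard.

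\begin{lem}\label{lem:standard}
Let $R\le G_m$ be an $\ell$-subgroup without non-zero fixed vectors whose class is $D$-stable. Let $A_R$ be the group of automorphisms of $R$ induced by $G_m\rtimes D$. Let $U$ be a simple $k[N_{G_m}(R)/R]$-module which comes from an $\F_\ell A_R$-module. If $V$ is a standard simple $kG_{n-m}$-module, then $W=[R,V\otimes U]$ is standard.
\end{lem}

\begin{proof}
For $a\in\Gamma$ choose $g\in G_m$ such that $a'=\iota_ga$ stabilizes $R$. Through $A_R$ and $k$, the element $a'$ defines a semilinear map $\rho(a')$ on $U$. Send $\varphi\in I_a(V)$ to $g^{-1}(\varphi\otimes\rho(a'))\in I_a(W)$. This is multiplicative and independent of $g$.

The set $G_{a'}(R)$ consists of the matrices $\diag(g',h)$ with $h\in(G_m)_{a'}(R)$. If $a$ is $k$-linear, each such $h$ acts on $U$ as $\rho(a')$. For $c\in Z_a(kG)$, orbit counting now gives $\omega_W(gc)=\omega_V(\pi_{n,n-m}(c))\otimes\rho(a')$ on $V\otimes U$. The lemma follows from the transitivity of $\pi$.
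\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:unip}]
\emph{The weights are standard.} We check that the module $U$ in (U2) comes from an $\F_\ell A_R$-module. If $\ell=2$, then $O$ has at most one simple projective module. So $U$ is $A_R$-stable and defined over $\F_2$. It extends to $A_R$ because $\F_2^\times=1$.

Let $\ell$ be odd. The group $R$ consists of monomial matrices with entries in $Z$. For $j$ prime to $\ell$, let $\tau_j\in\Aut(R)$ raise the entries to the power $j$. Composing the inclusion $R\to G_m$ with $F_p$ or $\gamma$ gives the same character as composing it with $\tau_p$ or $\tau_{-1}$. The centralizer of $R$ in $\GL_m(\overline\F_p)$ is connected, so the two embeddings are $G_m$-conjugate by Lang's theorem. Thus the image of $A_R$ in $\Out(R)$ lies in the group generated by $O$ and the $\tau_j$.

Now $\tau_j$ acts on each $\Sp_{2r}(\ell)$ as a similitude with multiplier $j$, and it commutes with permutation matrices. The factors $C_e$ are generated by $\tau_{\epsilon q}$. The action on $Z(R)$ shows that $\tau_j\in O$ only if $j$ is a power of $\epsilon q$ modulo $|Z|$. Let $\widetilde O$ be obtained from $O$ by replacing each $\Sp_{2r}(\ell)\rtimes C_e$ by $\Sp_{2r}(\ell)\rtimes\F_\ell^\times$. Sending $\tau_j$ to the diagonal element $j$ then extends the inclusion $O\le\widetilde O$ to a homomorphism $A_R\to\widetilde O$.

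A simple projective module of $O_i\times\GL_{\bc_i}$ is a Steinberg module tensored with an $\F_\ell$-valued linear character. It extends over $\F_\ell$ to the enlarged group. The module $U$ is built from these and from simple modules of symmetric groups by tensor products and induction. The same construction gives an $\F_\ell\widetilde O$-module extending $U$, as required.

\emph{The modules $V_\lambda$ are standard.} We use induction on $n$, the case $\lambda=\kappa$ being trivial. Let $b$ be the block of $V_\lambda$, and let $\cO$ be the ring of Witt vectors of $k$. The projective $\cO G$-cover of $V_\lambda$ contains $\chi_\lambda$ once. So it has a unique torsion-free quotient $\widehat V$ with character $\chi_\lambda$. This lattice is $\Gamma$-stable and has head $V_\lambda$. Each non-zero element of $I_a(V_\lambda)$ lifts to a semilinear automorphism of $\widehat V$, uniquely up to $1+\ell\cO$.

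Let $u\in G_e\le G$ have order $\ell$. For $i=0,1$ consider the local module
\[ N^i=\bigoplus_{Q\text{ conjugate to }\gen u}\widehat H^i(Q,\widehat V) \]
given by Tate cohomology. It is killed by $\ell$, so we obtain multiplicative maps $I_a(V_\lambda)\to I_a(N^i)$. They send $\omega_{V_\lambda}(c(a))$ to $\omega_{N^i}(c(a))$. To see this, lift $c(a)$ to an $\cO$-linear combination of twisted class sums. A non-trivial $Q$-orbit contributes a multiple of $\sum_{v\in Q}a(v)gv^{-1}$, which is a trace from the trivial subgroup and induces zero on Tate cohomology. In particular $N^i$ belongs to $b$.

Let $W$ be a $\Gamma$-stable composition factor of $N^i$, of multiplicity $s$. The space
\[ \bigoplus_j\Hom(W,\rad^jN^i/\rad^{j+1}N^i) \]
has dimension $s$. Take elements $f_a$ for $V_\lambda$ and $f'_a$ for $W$ as in Section \ref{ss:match}. The semilinear operators $h\mapsto f_ah{f'_a}^{-1}$ on this space are the identity for $a\in\Gamma[b]$, and their factor set is the quotient of the two given ones. Passing to the top exterior power yields
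\begin{equation}\label{eq:link}
s\,([V_\lambda]-[W])=0 .
\end{equation}

We have $C_G(u)=G_{n-e}\times C$ with $C$ a torus. Let $y=(g,t)$ be an $\ell'$-element of this group. Computing the Herbrand quotient on each eigenspace of $y$ in $\widehat V$ shows that the Brauer character of $\widehat H^0(\gen u,\widehat V)-\widehat H^1(\gen u,\widehat V)$ takes the value $\chi_\lambda(uy)$ at $y$. By the Murnaghan--Nakayama rule \cite[\S2]{FS82}, this is $\sum\pm\chi_\mu(g)$, the sum being over the partitions $\mu$ obtained from $\lambda$ by removing an $e$-hook. Write this non-empty sum as $\sum_\mu d_\mu V_\mu$ in the Grothendieck group. By (U1), all $\mu$ involved have core $\kappa$, and the integers $d_\mu$ have greatest common divisor $1$.

Each $d_\mu$ is an alternating sum of multiplicities in $N^0,N^1$ of modules $W=[\gen u,V_\mu\otimes U]$, where $U$ is a linear character of $C_e\le\Aut\gen u=\F_\ell^\times$. All these $W$ are standard, by induction and Lemma \ref{lem:standard}. So those which occur have the same class $[W]$. Now (\ref{eq:link}) gives $d_\mu([V_\lambda]-[W])=0$ for all $\mu$. Hence $V_\lambda\approx W$.
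\end{proof}

\subsection{Galois automorphisms and diagonal automorphisms}

Assume that $T\ne1$. Then $e=1$, and the principal block $b_0$ is the only unipotent block. If $\ell=2$ and $q\equiv\pm3\pmod 8$, let $\tau$ be a generator of $T$. Otherwise let $\tau=1$. The group $T^n=\delta(Z(G))$ acts trivially on every set $W^\flat$, so the choice of $\tau$ is immaterial in the next lemma. We read $\tau^{n/2}$ as $1$ when $n$ is odd. The use of generalized Gelfand--Graev characters in the proof follows \cite{ST18}.

\begin{lem}\label{lem:sigma}
For every simple module or weight $W$ of $b_0$, the automorphism $\sigma$ acts on $W^\flat$ as $\tau^{n/2}$.
\end{lem}

\begin{proof}
Since $\sigma$ commutes with $T$, it acts as some $t\in T$. It also commutes with $\gamma$, which inverts $T$. So $t^2$ acts trivially, and this settles the case of odd $\ell$. From now on let $\ell=2$. We may assume that $n$ is even.

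\emph{Simple modules.} For a unipotent element $u\in X$, let $\Theta_u$ be the generalized Gelfand--Graev character of $X$. It is projective, $g\in G$ sends it to $\Theta_{gug^{-1}}$, and $\sigma$ sends it to $\Theta_{u^2}$ \cite[\S4]{ST18}. Given $\lambda$, there is a $u$ such that the projective cover of $V_\lambda$ occurs exactly once in $\Ind_X^G\Theta_u$. This follows from Kawanaka's unitriangularity theorem, as in \cite{Ge91}. So exactly one constituent $V(u)$ of $V_\lambda|_X$ has non-zero scalar product with $\Theta_u$. If $gug^{-1}=u^2$, then $\sigma$ and $g$ both send $V(u)$ to $V(u^2)$. Thus $\sigma$ acts on $V_\lambda^\flat$ as $\delta(g)$.

We may take $u$ block diagonal with regular unipotent blocks. If a block has odd size, then $\delta(C_G(u))=T$ and $V_\lambda^\flat$ is a point. So it suffices to find $g$ with $\delta(g)=\tau^{m/2}$ when $u$ is regular in $G_m$ and $m$ is even. Let $h$ be the sum of the positive coroots for the $F$-stable Borel subgroup containing $u$ and an $F$-stable maximal torus in it. Then $h(\sqrt2)$ doubles the simple root coordinates. It is $F$-fixed if $q\equiv\pm1\pmod8$, and otherwise $F$ multiplies it by $h(-1)=-1$. Put $g_0=zh(\sqrt2)$, where $z=1$ in the first case and $z$ is a scalar with $z^2=\tau$ in the second. Then $g_0\in G_m$ and $\det g_0=\tau^{m/2}$. The regular elements $g_0ug_0^{-1}$ and $u^2$ have the same simple root coordinates. So they are conjugate in the unipotent radical. They are conjugate under its $F$-fixed points too, since their centralizers there are connected. This gives $g$.

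\emph{Weights.} Let $W=[R,U]$ be as in (U2). By (\ref{eq:DGN}) we must show that a $\sigma$-semilinear automorphism of $U$ shifts a $T/\delta(R)$-grading of $U$ by $\tau^{n/2}$. We may assume that $\delta(R)\ne T$, so that each $R_i\le G_{m_i}$ has even degree $m_i$. The block permutation matrices then have determinant $1$. Let $U_i$ be the Steinberg module of $O_i$, with a $T/\delta(R_i)$-grading. Grade the tensor product $U$ by raising the degrees in each factor $U_i$ to the power $2^{|\bc_i|}$, where $|\bc|=\sum c_j$. Since $n=\sum m_i2^{|\bc_i|}t_i$, it suffices to treat the case $R=R_i$.

Let $R=ZE_r$ with $r\ge1$ and $4\mid q-\epsilon$. Then $\delta(R)=T^{2^r}$, and $\tau\ne1$ exactly when $|T|=4$. The group $\Sp_{2r}(2)$ is generated by the conjugates of the transvection induced by $\diag(1,\sqrt{-1})\otimes I$, whose determinant is $\sqrt{-1}^{\,2^{r-1}}$. So $\delta(N_G(R))=\delta(R)$ unless $|T|=4$ and $r\le2$. Outside these two cases, both $\sigma$ and $\tau^{n/2}$ act trivially. In these two cases $\tau^{n/2}$ generates $\delta(N_G(R))/\delta(R)\cong C_2$. The Steinberg module of $\fS_3$ or $\fS_6$ splits over $\fA_3$ or $\fA_6$ into two modules with irrationalities $\sqrt{-3}$ or $\sqrt5$. These are interchanged by $\sigma$, as required.

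Let $4\mid q+\epsilon$, so that $T=\{\pm1\}$. If $R=Q_8$, then $\delta(N_G(R))=1$ if and only if $\PSL_2(q)$ contains $\fS_4$, that is, $q\equiv\pm1\pmod 8$. We conclude as for $r=1$ above. Finally let $R=SE_r$. Here $r\ge1$, since $\delta(S)=T$, and so $\tau^{n/2}=1$. The cyclic maximal subgroup $Z'$ of $S$ is the centre of $C_R([R,R])=Z'E_r$. Hence $N_G(R)\le SN_C(Z'E_r)$, where $C=C_G(Z')=\GL_{2^r}(q^2)$. As $|Z'|\ge8$, the previous paragraph shows that the elements of $N_C(Z'E_r)$ have square determinant over $\F_{q^2}$. Taking norms gives $\delta(N_G(R))=1$, so $\sigma$ acts trivially.
\end{proof}

\begin{prop}\label{prop:strong}
Every unipotent block of $G$ is strongly $(G\rtimes D)\times\cH$-good.
\end{prop}

\begin{proof}
By Proposition \ref{prop:unip} and (U2), any bijection between simple modules and weights shows that the block is good. If $\ell\nmid\gcd(n,q-\epsilon)$, all the sets $W^\flat$ are points and we are done.

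Otherwise there is a $G\rtimes D$-equivariant bijection between the simple modules and the weights of the principal block of $X$. This is part of \cite[Thm.~1]{FLZ23} if $X$ is quasi-simple. In the remaining cases $X$ is $\SL_2(3)$ or $\SU_3(2)$ and has a normal Sylow $\ell$-subgroup, so it is clear. The group $\Hom(Y/X,k^\times)$ permutes the blocks of $Y$ covering this block regularly, since the twists of $b_0$ lie in different Lusztig series. So the simple modules and weights of the principal block of $Y$ are the $Y$-orbits of those for $X$.

By (\ref{eq:DGN}) we obtain a $G\rtimes D$-equivariant bijection $\bigsqcup V^\flat\to\bigsqcup W^\flat$, with $V$ and $W$ running over $\IBr(b_0)$ and $\cW(b_0)$. It commutes with $\sigma$ by Lemma \ref{lem:sigma}. Take for $\Omega$ the induced bijection on $T$-orbits.
\end{proof}

\section{The blocks of $\SL_n(\epsilon q)$}\label{sec:SL}

\begin{lem}\label{lem:product}
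Let $L=\prod_iL_i$ with $L_i=\GL_{m_i}((\epsilon q)^{d_i})$ be the group of fixed points of an $F$-stable Levi subgroup of $\bG$. Let $D_i$ be the analogue of $D$ for $L_i$. Let $\Gamma\le\Aut(L)\times\cH$ stabilize $L\cap Y$. Assume that each of its automorphisms is an element of $\prod_i(L_i\rtimes D_i)$ followed by a permutation of factors with equal $(m_i,d_i)$. Then the sum of the unipotent blocks of $L$ is strongly $\Gamma$-good for $\delta|_L$.
\end{lem}

\begin{proof}
Choose the data of Proposition \ref{prop:strong} for each $L_i$. Make the same choice for equal factors, and take the identity for blocks of defect zero. Simple modules and weights of $L$ are tensor products, and we put $\Omega(\bigotimes V_i)=\bigotimes\Omega(V_i)$. For $a\in\Gamma_V$, the line $I_a(V)$ is spanned by a map $\varpi\circ\bigotimes f_i$, with $\varpi$ a permutation and $f_i\in I_{a_i}(V_i)$. Sending it to $\varpi\circ\bigotimes\theta(f_i)$ defines a comparison.

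Let $b=\bigotimes b_i$ be the block of $V$, and let $a\in\Gamma[b]$. Then $a$ acts trivially on $Z(kLb)$, so $\varpi$ fixes each $i$ for which $b_i$ has positive defect. Hence $Z_a(kL)$ is the tensor product of the $Z_{a_i}(kL_i)$ for these $i$ and of the corresponding space for the product of the other factors. On the latter product our comparison is the identity. So it is a matching.

Finally, $\delta$ restricts to $L_i$ as the $\ell$-part of the determinant of $L_i$ followed by a norm. Therefore $(\bigotimes W_i)^\flat$ is the set of $L\cap Y$-orbits on $\prod W_i^\flat$, for simple modules and weights alike. The product of the given bijections has the required equivariance.
\end{proof}

\begin{prop}\label{prop:GL}
Let $\Lambda=\Hom(G/X,k^\times)$ and $\Gamma=\Lambda\rtimes((G\rtimes D)\times\cH)$. Then $G=\GL_n(\epsilon q)$ is strongly $\Gamma$-good.
\end{prop}

\begin{proof}
For a semisimple $\ell'$-element $s\in G$, let $\bL=C_\bG(s)$ and $L=\bL^F$, and let $\hat s\colon L\to k^\times$ be the associated linear character. Let $e^G_s$ and $e^L_s$ be the central idempotents of the corresponding unions of Lusztig series. The idempotents $e_s^G$ correspond bijectively and $\Gamma$-equivariantly to the $G$-classes of the pairs $(\bL,\hat s)$; see \cite[\S4]{Br86}. Let $\Gamma_s$ be the stabilizer of $(\bL,\hat s)$. By Remark \ref{rmk:formal} it suffices to show that $e^G_s$ is strongly $\Gamma_s$-good.

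The symmetry $l\mapsto\hat s(l)l$ of $kL$ sends $e^L_s$ to $e_1^L$. It turns the action of $\Gamma_s$ into an action through $\Aut(L)\times\cH$. The automorphisms which occur are of the kind allowed in Lemma \ref{lem:product}. Indeed, after conjugation $\bL$ is block diagonal with Frobenius map $wF$, where $w$ permutes the blocks. Each automorphism is then the product of an element of $\gen{F_p,\gamma}$, a permutation of the blocks commuting with $w$, and some $\iota_l$ with $l\in\bL$ which commutes with $wF$. As $Z(\bL)$ is connected, we can take $l\in L$. Hence $e_s^L$ is strongly $\Gamma_s$-good.

Let $\bP=\bL\mathbf U$ be a parabolic subgroup with unipotent radical $\mathbf U$, and put
\[ \bY_\bP=\{g\mathbf U\mid g^{-1}F(g)\in\mathbf UF(\mathbf U)\},\qquad M=H_c^{\dim\bY_\bP}(\bY_\bP,k)e_s^L . \]
By \cite{BR03}, $M$ induces a Morita equivalence between $kGe_s^G$ and $kLe^L_s$. By \cite[Thm.~1.3 and \S7]{BDR17}, its isomorphism class does not depend on $\bP$. We check the hypotheses of Theorem \ref{thm:morita} for the block components of $M$ and their stabilizers in $\Gamma_s$.

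The determinant is a locally constant function on $\bY_\bP$ with values in $\det(G)$. Its $\ell$-part gives a $T$-grading of the cohomology. This passes to the block components, because block idempotents are supported on $\ell'$-elements.

An automorphism $\alpha\in G\rtimes D$ normalizing $\bL$ gives a universal homeomorphism $\bY_\bP\to\bY_{\alpha(\bP)}$. The group $\cH$ acts on the coefficients, and $\lambda\in\Lambda$ acts through multiplication by the locally constant function $\lambda\circ\det$. So each $a\in\Gamma_s$ gives an $a$-semilinear bijection from $M$ to the bimodule of another parabolic subgroup. This proves (b).

For (a), let $\mathcal C=\mathrm G\Gamma_c(\bY_\bP,k)e_s^L$ be Rickard's complex \cite{Ri94}. It is a bounded complex of $\ell$-permutation $k[G\times L]$-modules whose only cohomology is $M$. Let $R$ be an $\ell$-subgroup of $G\times L$. By \cite[\S3.A]{BDR17}, $\mathcal C(R)$ is acyclic unless $R$ is conjugate to the diagonal of some $Q\le L$. In that case it is the complex of the variety $\bY_{C_\bP(Q)}$ of $C_\bG(Q)$, cut by $\Br_Q(e_s^L)$. By \cite[\S4]{BDR17}, every series occurring in $\Br_Q(e^L_s)$ again satisfies the hypothesis of \cite{BR03} for the Levi subgroup $C_\bL(Q)$ of $C_\bG(Q)$. So the cohomology lies in the middle degree \cite[\S7.A]{BDR17}. Consequently all Brauer quotients of $\mathcal E=\mathcal C\otimes_k\mathcal C^*$ are exact outside degree $0$.

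We finish with an argument of Bouc \cite{Bo98}. Restrict $\mathcal E$ to a Sylow $\ell$-subgroup. A map of permutation modules which is surjective on all Brauer quotients is surjective on all spaces of fixed points, by induction, and so it splits. Using this and its dual, we can cancel the terms of $\mathcal E$ from both ends. Thus $H^0(\mathcal E)=\End_k(M)$ is a direct summand of $\mathcal E^0$, and (a) holds. Theorem \ref{thm:morita} now completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:SL}]
If $\ell=p$, then $X$ is the universal $\ell'$-covering group of $X/Z(X)$, and \cite[Thm.~1.6]{FFZ25} applies. Let $\ell\ne p$. If $T\ne1$, then the blocks of $G$ are the $e^G_s$, and the Sylow $\ell$-subgroups of $C_G(s)$ are defect groups \cite{FS82,Br86}. These are mapped onto $T$ by $\delta$. So in all cases every block of $G$ is a block of $Y$. By Propositions \ref{prop:GL} and \ref{prop:ell}, $Y$ is $\Gamma$-good. By Proposition \ref{prop:ellprime}, $X$ is $(G\rtimes D)\times\cH$-good. Now apply Lemma \ref{lem:translate}.
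\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:exc}

In this section $S=\PSL_n(\epsilon q)$ is simple, $X$ denotes its universal $\ell'$-covering group, $Z=Z(X)$ and $\Gamma=\Aut(X)\times\cH$. We call a block $b$ of $X$ \emph{good} if it is $\Gamma_b$-good.

\subsection{Two criteria}

\begin{lem}\label{lem:cyclic}
A block $b$ with a defect group $P$ of order at most $\ell$ is good.
\end{lem}

\begin{proof}
We may assume that $|P|=\ell$. For $V\in\IBr(b)$, the module $\widehat H^0(P,V)$ is the socle of the Green correspondent of $V$. By the theory of cyclic blocks \cite{Gr74}, these socles are simple, and each simple module of the Brauer correspondent of $b$ occurs exactly once. So $\Omega(V)=\bigoplus_Q\widehat H^0(Q,V)$, with $Q$ running over the conjugates of $P$, defines a bijection $\IBr(b)\to\cW(b)$. Functoriality gives a comparison of $V$ and $\Omega(V)$. It is a matching by the trace argument in the proof of Proposition \ref{prop:unip}.
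\end{proof}

\begin{lem}\label{lem:criterion}
Let $t\in\Aut(X)$ have central image in $\Out(X)$, and suppose that $t\sigma$ fixes all simple modules and weights of a block $b$. Then $b$ is good in each of the following cases.
\begin{enumerate}
\item[(i)] $\Out(X)$ is an $\ell$-group.
\item[(ii)] The prime $\ell$ is odd, and $t$ comes from an element of a group $A\unrhd X$ with $A/Z=\Aut(S)$. For each $V\in\IBr(b)$, the group $A_V/X$ is an elementary abelian $2$-group. It is generated by cosets $xX$ such that $t\sigma$ fixes all simple modules and weights of $\gen{X,x}$ lying over $b$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Omega$ be the (iBAW) bijection of \cite[Thm.~1]{FLZ23}. It is equivariant for $\Gamma_b=\Aut(X)_b\rtimes\gen{t\sigma}$. Let $W=\Omega(V)$ and $O=\Out(X)_V$. The equality of factor sets in the (iBAW) condition gives a comparison $\theta$ for the group $\Aut(X)_V$ which fixes the elements of $X$. Choose non-zero $f\in I_{t\sigma}(V)$ and $f'\in I_{t\sigma}(W)$. The equations
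\[ \theta(f\varphi f^{-1})=\mu(a)\,f'\theta(\varphi)f'^{-1}\qquad(\varphi\in I_a(V)) \]
define a homomorphism $\mu\colon O\to k^\times$. If $\mu=1$, then $f\mapsto f'$ extends $\theta$ to a comparison for $\Gamma_V$. Its discrepancy $\nu$ is a character of a subgroup of $O$.

In case (i) both $\mu$ and $\nu$ are trivial. In case (ii), extend $V$ to $\gen{X,x}$ and use $\theta$ to extend $W$. Both extensions are $t\sigma$-stable, which says that $\mu(x)=1$. So $\mu=1$. Finally $\nu$ extends to a homomorphism $O\times\gen{t\sigma}\to\{\pm1\}$, and (\ref{eq:twist}) applies.
\end{proof}

\subsection{The exceptional covering groups}

\begin{prop}\label{prop:exc}
All blocks of $X$ are good if $\ell=2$ and $S$ is $\PSL_2(9)$ or $\PSU_4(3)$, or if $\ell=3$ and $S$ is $\PSL_4(2)$, $\PSL_3(4)$ or $\PSU_6(2)$.
\end{prop}

\begin{proof}
In these cases $Z$ is $3$, $3^2$, $2$, $4^2$ and $2^2$, respectively, and $Z(\SL_n(\epsilon q))$ is an $\ell$-group. The blocks of $S$ are good by the proof of Theorem \ref{thm:SL} and Proposition \ref{prop:central}. In view of Lemma \ref{lem:cyclic}, we may assume that $b$ lies over a character $\zeta\ne1$ of $Z$ and has defect groups of order greater than $\ell$. We use subgroup structures and character tables from \cite{Atlas,JLPW}.

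\medskip\noindent\emph{Case 1: $S=\PSL_2(9)=\fA_6$.} Let $t\in\fS_6\setminus\fA_6$. It inverts $Z$ and interchanges the two classes of elements of order $5$. It fixes the two classes of order $3$ in $S$, whose preimages are single classes. So $t\sigma$ fixes all simple modules. A radical subgroup $Q\ne1$ has $t$-stable class, and $N_S(Q)/Q$ is $1$ or $\fS_3$. So it carries exactly one weight over $\zeta$. Lemma \ref{lem:criterion}(i) applies.

\medskip\noindent\emph{Case 2: $S=\PSU_4(3)$.} Let $t$ be the diagonal automorphism given by $\tau^2$. It is central in $\Out(S)=D_8$ and inverts $Z$. The elements of odd order in $S$ are unipotent or have order $5$ or $7$. The map $y\mapsto t(y^2)$ fixes their classes. For unipotent elements this was shown in the proof of Lemma \ref{lem:sigma}, and for the others it is clear from the eigenvalues. So the map permutes the classes of $X$ above such a class by a translation from the $3$-group $Z$.

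This translation is trivial if its square, which is induced by $y\mapsto y^4$, fixes one of these classes. For the orders $5$ and $7$, take the lifts of the same order. A unipotent element lies in a subgroup $\mathrm{PSp}_4(3)$ or $\SU_3(3)$, in which it is conjugate to its fourth power. This subgroup lifts to $X$, as its Schur multiplier is prime to $3$. Hence $t\sigma$ fixes all simple modules.

A radical subgroup $Q\ne1$ of $S$ is the intersection of $S$ with a radical subgroup of $\PGU_4(3)$ having the same normalizer. From the list in \cite{An93} one reads off that $N_S(Q)/Q$ is $1$, $\fS_3$, $\fS_3\times\fS_3$ or $\fA_6$, and that $t$ fixes the class of $Q$. In the first three cases there is exactly one weight over $\zeta$. The last case comes from $ZE_2$ in (U2), and $t$ extends $\fA_6$ to $\fS_6$. The group $3.\fA_6$ has no faithful character of $2$-defect zero. The two characters of degree $8$ of $\fA_6$ are interchanged by both $t$ and $\sigma$. Lemma \ref{lem:criterion}(i) applies.

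\medskip\noindent\emph{Case 3: $S=\PSL_4(2)=\fA_8$.} Let $t=1$, and let $A=2.\fS_8$ be the double cover in which transpositions lift to elements of order $4$. By Schur's formulas \cite{HH92}, the only irrational values of spin characters of $A$ on $3'$-elements are $\pm\sqrt{-5}$, at cycle type $(5,2,1)$. These are fixed by $\sigma$. For $X$, the only such values belong to the characters of degree $24$, which do not lie in $b$.

The weights of $b$ have the subgroup $P=\gen{(123),(456)}$. The lifts of $(12)$ and $(14)(25)(36)$ generate a semidihedral group $SD_{16}$. The element $(12)(45)(78)$ lifts to an involution which centralizes it. So $N_A(P)/P=SD_{16}\times C_2$ and $N_X(P)/P\cong SD_{16}$. The field $\F_3$ splits both groups, and Lemma \ref{lem:criterion}(ii) applies.

\medskip
In the last two cases the diagonal automorphisms form a normal subgroup of order $3$ in $\Out(S)$, which acts on $Z$ without fixed points. So $H^3(\Out(S),Z)=0$, and there is a group $A\unrhd X$ with $A/Z=\Aut(S)$. The Frattini argument shows:
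\begin{equation}\label{eq:split}
\text{if $N\le\Aut(S)$ and $\mathrm O_3(N)\not\le S$, then the preimage of $N$ in $A$ splits over $Z$.}
\end{equation}

\noindent\emph{Case 4: $S=\PSL_3(4)$.} Let $d$ be a diagonal matrix of order $3$ with two entries $1$. By (\ref{eq:split}) we may regard $\gen{d,F_2,\gamma}\cong\Out(S)$ as a subgroup of $A$. Let $t=\gamma F_2$. It is central in this subgroup and inverts $Z$. Moreover $C_S(t)=N_S(P)=P\rtimes Q_8$ for a Sylow $3$-subgroup $P$. Up to conjugacy there are three possibilities for $b$:
\begin{center}
\begin{tabular}{ccl}
order of $\zeta$&$A_\zeta/X$&characters of $b$\\ \hline
$2$&$\gen{F_2,\gamma}$&Brauer characters of degrees $6,10,10,22,22$\\
$4$&$\gen\gamma$&ordinary characters of degrees $8,8,56,64,80,80$\\
$4$&$\gen{F_2}$&ordinary characters of degrees $20,28,28,64,80,80$
\end{tabular}
\end{center}
The pairs of degree $8,22,28$ are algebraically conjugate on the elements of order $5$, and those of degree $10,80$ on the elements of order $7$. The two classes of order $5$ are interchanged by $F_2$ and fixed by $\gamma$. For order $7$ it is the other way round. Cubing interchanges both pairs. So $t\sigma$ fixes all these characters, and hence all simple modules of $b$. Also each $A_V/X$ is generated by a subset of $\{F_2,\gamma\}$.

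Let $x\in\{F_2,\gamma\}$ fix $\zeta$. The group $C_S(x)$ is $\PSL_3(2)$ or $\fA_5$, respectively, and $t$ induces an outer automorphism on it. Since it is perfect, the derived subgroup of its preimage in $X$ centralizes $x$. Take $s$ in this derived subgroup, of order $7$ or $5$ respectively. Then $t((xs)^3)$ is $X$-conjugate to $xs$. For every $x$-stable character $\chi$ in the table, $\chi(s)$ is $\pm1$, $(\pm1\pm\sqrt{-7})/2$ or $(\pm1\pm\sqrt5)/2$. The value of an extension of $\chi$ at $xs$ is congruent to $\chi(s)$ modulo $2$, so it is non-zero. Therefore $t\sigma$ cannot interchange the two extensions. It follows that $t\sigma$ fixes all simple modules of $\gen{X,x}$ over $b$.

Now consider the group of $t\sigma$-fixed linear characters $N_X(P)\to k^\times$. It is $d$-stable and contains the linear characters of $Q_8$. The third block has a simple module of dimension $4$, coming from $\SU_4(3)$. An element of order $3$ has a Jordan block of size $3$ on it, because it lies in a Frobenius group of order $21$. So the restriction to $N_X(P)$ has at least three socle layers, and one of them has dimension $1$. This layer is $t\sigma$-fixed, and its restriction to $Z$ generates $\Hom(Z,k^\times)$ under $\gen d$. Hence $t\sigma$ fixes all linear characters of $N_X(P)$, and each $\zeta$ extends to four of them.

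These four characters $\lambda$ give four weights of $b$. The remaining weight is $\lambda\otimes\rho$, where $\rho$ is the $\F_3N_A(P)$-module $P$. So $t\sigma$ fixes all weights. The involution $x$ acts non-trivially on $\Hom(Q_8,k^\times)$, so it fixes some $\lambda$. Every $x$-stable $\lambda$ has an extension with $\lambda(x)=1$, and this is $t\sigma$-stable. So is its product with $\rho$. Thus $t\sigma$ fixes all weights of $\gen{X,x}$ over $b$, and Lemma \ref{lem:criterion}(ii) applies.

\medskip\noindent\emph{Case 5: $S=\PSU_6(2)$.} Let $t=1$ and $x=F_2$. We may assume that $x$ fixes $\zeta$. Put $X_0=X/\ker\zeta=2.S$ and $X_1=A_\zeta/\ker\zeta=2.S.2$. By Lemma \ref{lem:criterion}(ii), it suffices to show that $\sigma$ fixes the simple modules and weights of $X_0$ and $X_1$ over $b$.

The group $Z$ is a free $\F_2\gen x$-module, so every outer involution of $S.2$ lifts to an involution of $X_1$. Hence, of the two isoclinic groups $2.S.2$, only $X_1$ has involutions outside $X_0$. This identifies $X_1$ with the centralizer of a $3$-transposition in $Fi_{22}{:}2$. Intersecting it with $2^{10}{:}M_{22}{:}2$ gives a split subgroup $2^{10}{:}\mathrm{P\Sigma L}_3(4)$ of odd index. The characters of $2^{10}$ are the words of the Golay code which vanish at two given points. Those lying over $\zeta$ are the words containing a third given point. They form orbits of lengths $120$, $336$ and $56$, with stabilizers $\PSL_3(2)\times2$, $\fS_5$ and $\fS_6$. In $X_0$ the stabilizers are $\PSL_3(2)$, $\fA_5$ and $\fA_6$. The characters of these six groups are rational on $2$-elements. By Clifford theory, so are all characters of $X_0$ and $X_1$ over $\zeta$.

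Any other $3'$-element $y$ has an odd part $s$ of order $5$, $7$ or $11$. Its image in $S$, or in $S.2$, is conjugate to its cube. The centre of $C_{\PGU_6(2)}(s)$ contains a $3$-element outside $S$. So (\ref{eq:split}) applies to the normalizer of $\gen s$, and $y$ is conjugate to $y^3$. Thus $\sigma$ fixes the simple modules.

Let $Q\ne1$ be a radical subgroup of $S$, and suppose first that $N_A(Q)$ splits over $Z$. Then the weights of $X_0$ and $X_1$ at $Q$ over $\zeta$ are those of $S$ and $S.2$, multiplied by a linear character with values $\pm1$. The non-principal blocks of $S$ have defect groups of order at most $3$. By Brauer's first main theorem, the weights of $b$ therefore come from the principal block of $S$. By Lemma \ref{lem:sigma} and Propositions \ref{prop:unip} and \ref{prop:ell}, a weight of that block is $\sigma$-stable and is matched with the trivial module for its stabilizer. So its extensions to $S.2$, if any, are $\sigma$-stable too.

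By (\ref{eq:split}) there remains the case $\mathrm O_3(N_{\PGU_6(2)}(Q))=Q$. By \cite{An94}, the only non-central radical subgroup of $\GU_6(2)$ inside $\SU_6(2)$ is $E_1\times E_1$, up to conjugacy. So
\[ N_{\Aut(S)}(Q)/Q=(Q_8\times Q_8)\rtimes B,\qquad B=\gen{d_1,d_2,w,x}. \]
Here $d_i$ is a diagonal element of order $3$ in the $i$-th factor $\GU_3(2)/E_1=\SL_2(3)$, the involution $w$ interchanges the factors, and $x$ inverts the $d_i$ and commutes with $w$. By the Frattini argument $B$ lifts to $N_A(Q)/Q$. Each factor $Q_8$ lifts as well, to the subgroup $K_i$ of its preimage centralized by $d_{3-i}$. If $K_1$ and $K_2$ commute, then $N_A(Q)$ splits over $Z$ and we are done.

Otherwise identify $K_1$ and $K_2$ with $Q_8\le\GL_2(3)$, compatibly with $w$. The commutator pairing between the groups $K_i/Z(K_i)$ is equivariant for $d_1,d_2$ and $x$. So its composite with $\zeta$ is $(k,k')\mapsto[k,x(k')]$, computed in $Q_8$. Let $K=ZK_1K_2$, so that $N_X(Q)/Q=K\rtimes\gen{d_1d_2^{-1},w}$. An irreducible character of $K$ over $\zeta$ which is trivial on $Z(K_1)$ or on $Z(K_2)$ has a non-degenerate commutator form. It is then determined by its central character. So it is stable under $d_1d_2^{-1}$ and gives no weight.

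The other four irreducible representations of $K$ over $\zeta$ have dimension $2$. They are the inclusion on $K_1$ and are given on $K_2$ by an automorphism $\phi$ in the coset $x\,\mathrm{Inn}(Q_8)$ of $\Aut(Q_8)=\mathrm{PGL}_2(3)$. The element $d_1d_2^{-1}$ fixes the one with $\phi=x$ and permutes the other three cyclically. Take for $\phi$ the second involution in the coset. It lifts to an involution $\hat\phi\in\GL_2(3)$, and the two extensions to $K\gen w$ are given by $w\mapsto\pm\hat\phi$. So $X_0$ has exactly two weights at $Q$ over $\zeta$, and both are defined over $\F_3$. The lifts of $x$ and $\phi$ to $\GL_2(3)$ anticommute, so $x$ interchanges these weights. The weight of $X_1$ above them is therefore $\sigma$-stable as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \cite[Thm.~1.6]{FFZ25} we may assume that $\ell$ is not a defining characteristic of $S$. By Lemma \ref{lem:translate} it suffices to show that $X$ is $\Gamma$-good. If $\SL_n(\epsilon q)$ is the universal covering group of $S$, this follows from the proof of Theorem \ref{thm:SL} and Proposition \ref{prop:central}. This also covers $\PSL_2(4)\cong\PSL_2(5)$ and $\PSL_3(2)\cong\PSL_2(7)$. By \cite[\S6.1]{GLS98}, the remaining groups are
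\[ \PSL_2(9),\quad\PSL_3(4),\quad\PSL_4(2),\quad\PSU_4(2)\cong\mathrm{PSp}_4(3),\quad\PSU_4(3),\quad\PSU_6(2). \]
If $\ell^2\nmid|S|$, then Lemma \ref{lem:cyclic} applies. Otherwise $(S,\ell)$ is one of the five pairs in Proposition \ref{prop:exc}.
\end{proof}

\end{document}
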